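\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monge-Amp\`ere with gradient term: a short proof]
{The complex Monge-Amp\`ere equation \\ with a gradient term: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Tosatti and Weinkove that the complex Monge-Amp\`ere equation with a linear gradient term is uniquely solvable on any compact Hermitian manifold. The solution, its gradient and its complex Hessian are bounded by two applications of the maximum principle.
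\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact connected Hermitian manifold of complex dimension $n$, with fundamental form $\omega$. For a smooth real function $F$, the complex Monge-Amp\`ere equation
$$\det (g_{i\ov{j}}+u_{i\ov{j}})=e^{F+b}\det(g_{i\ov{j}}), \quad (g_{i\ov{j}}+u_{i\ov{j}})>0,$$
whose unknowns are a function $u$ and a constant $b$, was solved by Yau \cite{Ya} when $g$ is K\"ahler. The Hermitian case is due to Cherrier \cite{Ch} and Tosatti-Weinkove \cite{TW10}, see also \cite{GL}.

Gradient terms appear inside the determinant in the solution of the Gauduchon conjecture by Sz\'ekelyhidi-Tosatti-Weinkove \cite{STW}. This led Tosatti and Weinkove \cite{TW} to replace the complex Hessian by the operator
$$(Pu)_{i\ov{j}}=u_{i\ov{j}}+a_iu_{\ov{j}}+a_{\ov{j}}u_i,$$
where $a=a_idz^i$ is a $(1,0)$-form and $a_{\ov{j}}=\ov{a_j}$. Our purpose is to give a simpler proof of their result, which for $n=2$ had been obtained by Yuan \cite{Yu}.

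\begin{theorem}[Tosatti-Weinkove]\label{main}
For every smooth $(1,0)$-form $a$ and every $F\in C^\infty(M)$, exactly one pair $(u,b)\in C^\infty(M)\times\mathbb{R}$ satisfies
\begin{equation}\label{ma}
\det(g+Pu)=e^{F+b}\det g, \quad \tg:=g+Pu>0, \quad \sup_Mu=0.
\end{equation}
\end{theorem}

The proof in \cite{TW} rests on three estimates. The $L^\infty$ bound combines a Gauduchon-type conformal factor, a Green's function and the Aleksandrov-Bakelman-Pucci estimate. Next, $\tg$ is bounded in terms of $\sup_M|\de u|^2_g$ by a long calculation with the derivatives of its largest eigenvalue and the torsion of $g$. The gradient is then bounded by a blow-up argument and a Liouville theorem, or else by a separate estimate of Zhang (see \cite[Section 1]{TW}). Huang-Zhang \cite{HZ} followed the same three steps, working with the real Hessian, to treat more general equations on almost Hermitian manifolds; for related results see \cite{FGZ, GN}. For Hessian-type equations without gradient terms, Guo-Song \cite{GS} and Huang-Zhang-Zhang \cite{HZZ} recently replaced the blow-up by a comparison with nearby smooth functions, which requires a stability estimate.

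Our proof uses none of these tools, and does not assume the case $a=0$. It is organized as follows. In Section \ref{sectionzero} we bound $u$ by showing that the function
$$\Phi(x,y)=tu(y)-u(x)-\ve\big(1-e^{-Nd(x,y)}\big)$$
on $M\times M$ attains its maximum on the diagonal, for suitable constants $t,\ve,N$. In Section \ref{sectionsecond} we bound $\de u$ and $\tg$ simultaneously, by maximizing
$$Q(x,\xi)=\log\frac{|\xi|^2_{\tg}+|\de u(\xi)|^2}{|\xi|_g^2}+e^{-Au(x)}$$
over nonzero vectors $\xi\in T^{1,0}_xM$. Because the gradient is inside the logarithm, it need not be estimated separately. The calculation involves only ordinary partial derivatives, so there are no commutation formulae, and no eigenvalue is differentiated. Section \ref{sectionproof} deduces Theorem \ref{main} by the continuity method. The only results from PDE that we quote are linear elliptic theory and, as in \cite{TW}, the Evans-Krylov estimate.

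Both arguments adapt known ideas. Doubling the variables with a concave function of the distance is the method of Ishii-Lions \cite{IL}, and we avoid the cut locus by Calabi's trick \cite{Ca}. Related coupling arguments were used for Harnack inequalities by Luiro-Parviainen-Saksman \cite{LPS}, and multi-point maximum principles for interior derivative estimates by Hung-Liu-Trudinger \cite{HLT}. Estimating the sum of the second derivatives and the squared gradient is a device used by S.~Chen \cite{Che} for real equations from conformal geometry. Maximizing over directions goes back to Pogorelov (cf.\ \cite{HMW} in the complex case), the weight $e^{-Au}$ is the one in \cite{TW}, and our treatment of third order terms is a variant of the Cauchy-Schwarz argument of Aubin \cite{Au} and Yau \cite{Ya}. What we believe to be new is the use of $\Phi$ for the $L^\infty$ bound, and the observation that $Q$ alone gives the other two estimates.

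\section{Zero order estimate}\label{sectionzero}

In this section and the next we absorb $b$ into $F$, so that $u$ is a smooth solution of
\begin{equation}\label{pde}
\det\tg=e^F\det g,\quad \tg=g+Pu>0,\quad \sup_Mu=0.
\end{equation}
A constant is \emph{uniform} if it depends only on $(M,g)$, $a$ and a bound for $\|F\|_{C^2}$. Constants denoted by $C$, or implied by $O(\cdot)$, are uniform, and do not depend on the parameters $\ve,N,A$ while these remain to be chosen. We fix a finite cover of $M$ by holomorphic coordinate balls, each relatively compact in a larger chart. All derivatives are partial derivatives in coordinates.

For a real function $v$ we have $Pv\le0$ at any local maximum, and
\begin{equation}\label{chain}
P(h(v))_{i\ov{j}}=h'(v)(Pv)_{i\ov{j}}+h''(v)v_iv_{\ov{j}}.
\end{equation}

\begin{theorem}\label{zero}
If $u$ solves \eqref{pde}, then $\sup_M|u|\le C$.
\end{theorem}

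\begin{proof}
Let $d$ be the Riemannian distance of $g$, scaled so that $|\de d(x,\cdot)|_g=1$, and let $R$ be the diameter. We need some consequences of the smoothness of $d^2$ near the diagonal. They hold at distances in $(0,r_0]$, for a uniform $r_0\le1$ smaller than the injectivity radius. First, $2d\,Pd\le P(d^2)$ by \eqref{chain}, so
\begin{equation}\label{dist1}
\tr{g}{P(d(x,\cdot))}\le \frac{C_0}{d(x,\cdot)}
\end{equation}
for a uniform $C_0>0$. Second, write two nearby points in a coordinate ball as $z-w$ and $z+w$, where $w=s\nu$ with $s>0$ and $\nu$ a Euclidean unit vector. Put $\rho(z,w)=d(z-w,z+w)$. Since $\rho^2$ is smooth and comparable to $|w|^2$, Taylor's formula shows that $\rho/s$ is a smooth positive function of $(z,s,\nu)$ up to $s=0$. Hence, with $D$ denoting real derivatives,
\begin{equation}\label{dist2}
|D_z\rho|+|D^2_z\rho|\le C\rho,\quad |D_w\rho|+|\de_s^2\rho|\le C,\quad \de_s\rho\ge C^{-1}.
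\end{equation}

We will choose $\ve\in(0,1)$ small and then $N\ge (C_0+1)/r_0$ large. Set
$$h(r)=\ve(1-e^{-Nr}),\quad t=\frac{\ve}{n}e^{-NR},\quad \delta=\frac{C_0+1}{N},$$
and note that $h''=-Nh'$, $rh'(r)\le\ve$, $t\le \ve$ and $\delta\le r_0$. Let $(x,y)$ be a maximum point on $M\times M$ of
$$\Phi(x,y)=tu(y)-u(x)-h(d(x,y)).$$
It is enough to prove that $x=y$. Indeed, let $K=-\inf_Mu$. Evaluating $\Phi$ at a minimum point and a maximum point of $u$, we then get
$$K-\ve\le\Phi(x,x)\le(1-t)K,$$
so that $K\le\ve/t$. We rule out $x\ne y$ in two cases, writing $h'=h'(d(x,y))$.

\smallskip
\noindent\emph{Case 1: $d(x,y)\ge\delta$.} Take $x'$ on a minimal geodesic from $x$ to $y$ with $d(x',y)=\delta$. The function $r=d(x,x')+d(x',\cdot)$ is smooth near $y$, and $r\ge d(x,\cdot)$ with equality at $y$. Thus $tu-h(r)$ has a maximum at $y$. There, $\tg>0$, \eqref{chain} and \eqref{dist1} give the contradiction
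$$-nt<t\,\tr{g}{Pu}\le h'\left(\frac{C_0}{\delta}-N\right)=-\frac{h'}{\delta}\le-\ve e^{-NR}=-nt.$$

\smallskip
\noindent\emph{Case 2: $0<d(x,y)<\delta$.} Now $h'\ge\ve Ne^{-C_0-1}$. Write $x=z-w$ and $y=z+w$ as above, so that $\Phi=tu(z+w)-u(z-w)-h(\rho)$. The first derivatives in $z$ and $w$ vanish, and so by \eqref{dist2},
$$Du(x)-tDu(y)=O(\rho h'),\quad Du(x)=O(h').$$
Since $a_i(x)-a_i(y)=O(\rho)$ and $\rho h'\le\ve$, it follows that
\begin{equation}\label{first}
(a_iu_{\ov{j}})(x)-t(a_iu_{\ov{j}})(y)=O(\ve).
\end{equation}
The real symmetric matrix $B=D^2u(x)-tD^2u(y)$ is the Hessian of $u(z-w)-tu(z+w)$ in $z$, and also its Hessian in $w$. Therefore $D_z^2\Phi\le0$ and $\de_s^2\Phi\le0$ give, respectively,
\begin{equation}\label{second}
\begin{split}
B&\ge-h'D_z^2\rho\ge-C\ve\,\mathrm{Id},\\
B(\nu,\nu)&\ge h'\left(N(\de_s\rho)^2-\de_s^2\rho\right)\ge C^{-1}\ve N^2,
\end{split}
\end{equation}
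provided $N$ is large. Put $B_{i\ov{j}}=u_{i\ov{j}}(x)-tu_{i\ov{j}}(y)$, so that for $\xi\in\mathbb{C}^n=\mathbb{R}^{2n}$ we have $4B_{i\ov{j}}\xi^i\ov{\xi^j}=B(\xi,\xi)+B(\mn\xi,\mn\xi)$. From $\tg(y)>0$, \eqref{first} and $t\le\ve$,
$$\tg(x)\ge\tg(x)-t\tg(y)\ge(1-C\ve)g(x)+(B_{i\ov{j}}).$$
By \eqref{second} we can fix a uniform $\ve$, independent of $N$, such that every eigenvalue of $\tg(x)$ with respect to $g(x)$ is at least $1/2$, and the largest is at least $C^{-1}\ve N^2$. Their product is $e^{F(x)}$, which is impossible for a large uniform $N$.
\end{proof}

\section{First and second order estimates}\label{sectionsecond}

We now pass directly from the bound on $u$ to bounds on its gradient and complex Hessian.

\begin{theorem}\label{two}
If $u$ solves \eqref{pde}, then $|\de u|_g\le C$ and $C^{-1}g\le\tg\le Cg$ on $M$.
\end{theorem}

\begin{proof}
For a constant $A>0$ to be chosen, consider
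$$Q(x,\xi)=\log\frac{|\xi|^2_{\tg}+|\de u(\xi)|^2}{|\xi|_g^2}+e^{-Au(x)},\quad 0\ne\xi\in T_x^{1,0}M.$$
This is invariant under scaling of $\xi$, so it has a maximum point $(x_0,\xi_0)$. After a linear change of one of our charts, uniformly bounded together with its inverse, we may assume that $g_{i\ov{j}}(x_0)=\delta_{ij}$ and $\xi_0=\de/\de z^1$. Near $x_0$ define the smooth function
\begin{equation}\label{W}
W=\tg_{1\ov{1}}+|u_1|^2=g_{1\ov{1}}+u_{1\ov{1}}+2\mathrm{Re}(a_{\ov{1}}u_1)+|u_1|^2.
\end{equation}
Then
\begin{equation}\label{localmax}
\log W-\log g_{1\ov{1}}+e^{-Au}\quad\text{has a local maximum at }x_0.
\end{equation}
We will show that $W(x_0)\le C$ for a uniform choice of $A$. By Theorem \ref{zero} this bounds $Q$, and hence $|\de u|_g$ and $\tg$, from above. The lower bound for $\tg$ then follows from \eqref{pde}.

All estimates below are at $x_0$, where we may assume $W\ge1$. Since $\xi_0$ maximizes $Q(x_0,\cdot)$, we have $(\tg_{i\ov{j}}+u_iu_{\ov{j}})\le Wg$, and so
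\begin{equation}\label{size}
u_i=O(\sqrt{W}),\quad u_{i\ov{j}}=\tg_{i\ov{j}}+O(\sqrt{W})=O(W).
\end{equation}
Let $Lv=\tg^{i\ov{j}}(Pv)_{i\ov{j}}$ be the linearized operator, which commutes with complex conjugation, and let $S=\tr{\tg}{g}$. Then $Lu=n-S$, and $S\ge ne^{-F/n}\ge C^{-1}$ by the arithmetic-geometric means inequality. We write $\|\cdot\|$ for pointwise norms with respect to $\tg$, so that $\|\theta\|\le\sqrt{S}\,|\theta|_g$ for a $(1,0)$-form $\theta$. The derivatives of $u$ that we meet and that are not covered by \eqref{size} are measured by $E=(\|\de_1\tg\|^2+\|\de u_1\|^2)^{1/2}$, where
$$\|\de_1\tg\|^2=\tg^{i\ov{j}}\tg^{k\ov{\ell}}\,\de_1\tg_{i\ov{\ell}}\,\ov{\de_1\tg_{j\ov{k}}},\quad \|\de u_1\|^2=\tg^{i\ov{j}}u_{1i}\ov{u_{1j}}.$$

\begin{lemma}\label{lemmaW}
At $x_0$ we have
\begin{align}
LW&\ge E^2-CE\sqrt{S}-CSW,\label{LW}\\
\|\de W\|&\le E\sqrt{W}+CW\sqrt{S}.\label{dW}
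\end{align}
\end{lemma}

\begin{proof}
Applying $\de_1$ and then $\de_{\ov{1}}$ to $\log\det\tg=F+\log\det g$ gives
$$\tg^{i\ov{j}}\de_1\tg_{i\ov{j}}=O(1),\quad \tg^{i\ov{j}}\de_{\ov{1}}\de_1\tg_{i\ov{j}}=\|\de_1\tg\|^2+O(1).$$
Substitute $\tg=g+Pu$. By \eqref{size} and $|\tg^{i\ov{j}}|\le S$, the first equation yields $Lu_1=O(S\sqrt{W})$, and the second yields
$$Lu_{1\ov{1}}=\|\de_1\tg\|^2-2\mathrm{Re}\big(\tg^{i\ov{j}}u_{1i}\,\de_{\ov{1}}a_{\ov{j}}\big)+O(SW).$$
The product rule $L(\varphi\psi)=\varphi L\psi+\psi L\varphi+\tg^{i\ov{j}}(\varphi_i\psi_{\ov{j}}+\psi_i\varphi_{\ov{j}})$ and the bound for $Lu_1$ give
$$L(a_{\ov{1}}u_1)=\tg^{i\ov{j}}u_{1i}\,\de_{\ov{j}}a_{\ov{1}}+O(SW),\quad L|u_1|^2\ge\|\de u_1\|^2-CSW.$$
The two terms which are linear in $u_{1i}$ are $O(E\sqrt{S})$ by the Cauchy-Schwarz inequality, and $Lg_{1\ov{1}}=O(S)$. Summing according to \eqref{W} proves \eqref{LW}.

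Next, the terms $u_{1\ov{1}i}$ and $a_{\ov{1}}u_{1i}$ cancel in the difference
\begin{equation}\label{swap}
\de_i\tg_{1\ov{1}}-\de_1\tg_{i\ov{1}}=a_1u_{i\ov{1}}-a_iu_{1\ov{1}}+O(\sqrt{W})=O(W).
\end{equation}
Together with \eqref{size}, this shows that
$$W_i=\de_1\tg_{i\ov{1}}+u_{\ov{1}}u_{1i}+u_1\tg_{i\ov{1}}+O(W).$$
The vector $\de/\de z^1$ has $\tg$-length $\sqrt{\tg_{1\ov{1}}}$, so taking norms we find
$$\|\de W\|\le\sqrt{\tg_{1\ov{1}}}\,\|\de_1\tg\|+|u_1|\,\|\de u_1\|+|u_1|\sqrt{\tg_{1\ov{1}}}+CW\sqrt{S}.$$
By Cauchy-Schwarz the first two terms add up to at most $E\sqrt{W}$. The third is at most $W\le CW\sqrt{S}$, and \eqref{dW} follows.
\end{proof}

Put $p=\|\de\log W\|$. Divide \eqref{LW} by $W\ge1$ and complete the square. This gives $LW/W\ge X^2-CS$ for a number of the form $X=E/\sqrt{W}-C\sqrt{S}$, and $X-p\ge-C\sqrt{S}$ by \eqref{dW}. Since $X^2-p^2\ge2p(X-p)$, we obtain
\begin{equation}\label{key}
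L\log W=\frac{LW}{W}-p^2\ge-Cp\sqrt{S}-CS.
\end{equation}

Finally we use \eqref{localmax}. Let $\kappa=Ae^{-Au(x_0)}\ge A$. The vanishing of the first derivatives gives $p\le\kappa\|\de u\|+C\sqrt{S}$. Applying $L$, and using \eqref{chain}, \eqref{key} and $L\log g_{1\ov{1}}=O(S)$, we get
$$0\ge\kappa(S-n)+A\kappa\|\de u\|^2-C_1\kappa\|\de u\|\sqrt{S}-C_1S,$$
with $C_1>0$ uniform and independent of $A$. As $C_1\|\de u\|\sqrt{S}\le S/4+C_1^2\|\de u\|^2$, the choice $A=C_1^2+4C_1+1$ gives, after division by $\kappa$,
$$\frac{S}{2}+\|\de u\|^2\le n.$$
So the eigenvalues of $\tg$ at $x_0$ are at least $1/(2n)$, and by \eqref{pde} they are at most $(2n)^{n-1}e^F$. Hence $W\le\tg_{1\ov{1}}(1+\|\de u\|^2)\le C$ at $x_0$.
\end{proof}

\begin{remark}
The particular form of the gradient term is used only in Lemma \ref{lemmaW}. It ensures that the index $i$ of $u_{1i}$ is always contracted with $\tg^{i\ov{j}}$ in the proof of \eqref{LW}, and it produces the cancellation in \eqref{swap}.
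\end{remark}

\section{Proof of the main theorem}\label{sectionproof}

What remains is standard. For the linear theory (Schauder and $W^{2,p}$ estimates, and the strong maximum principle) we refer to \cite{GT}.

\subsection{Higher order estimates}\label{higher}
We use the Evans-Krylov estimate in the following form \cite[Theorem 1.1]{TWWY}. \emph{Let $\chi$ be a real $(1,1)$-form and $\psi$ a function on $M$, both of class $C^\beta$ with $0<\beta<1$. If $u\in C^2(M)$ satisfies
$$(\chi+\ddbar u)^n=e^\psi\omega^n,\quad \chi+\ddbar u>0,\quad |u|\le K,\quad g^{i\ov{j}}u_{i\ov{j}}\le K,$$
then $\|u\|_{C^{2,\alpha}}\le K'$, where $\alpha\in(0,1)$ and $K'$ depend only on $(M,g)$, $\beta$, $K$ and bounds for $\|\chi\|_{C^\beta}$ and $\|\psi\|_{C^\beta}$.}

Let $u$ solve \eqref{pde}. Theorems \ref{zero} and \ref{two} bound $|u|$ and $|g^{i\ov{j}}u_{i\ov{j}}|$, so the $W^{2,p}$ estimates and Sobolev embedding bound $u$ in $C^{1,1/2}$. The form
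$$\chi=\omega+\mn a\wedge\db u+\mn\de u\wedge\ov{a}$$
is therefore bounded in $C^{1/2}$, and the quoted result bounds $u$ in $C^{2,\alpha}$. Now $L$ is uniformly elliptic with coefficients bounded in $C^\alpha$. Repeated use of the Schauder estimates on the differentiated equation bounds each $C^k$ norm of $u$ in terms of $k$, $(M,g)$, $a$ and finitely many derivatives of $F$.

\subsection{Existence of a solution}
Let $(G^{i\ov{j}})$ be a smooth positive definite Hermitian tensor. For real $v\in C^2(M)$ and $c\in\mathbb{R}$,
\begin{equation}\label{kernel}
G^{i\ov{j}}(Pv)_{i\ov{j}}=c\quad\Longrightarrow\quad c=0\text{ and $v$ is constant.}
\end{equation}
Indeed $c\le0$ at a maximum of $v$ and $c\ge0$ at a minimum, and then the strong maximum principle applies.

Fix $0<\alpha<1$, and let $C^{2,\alpha}_0$ be the space of real $C^{2,\alpha}$ functions on $M$ with mean zero. On the open subset of $C^{2,\alpha}_0\times\mathbb{R}$ where $g+Pu>0$, define
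$$\mathcal{M}(u,b)=\log\frac{\det(g+Pu)}{\det g}-b\in C^\alpha.$$
Let $T$ be the set of $\tau\in[0,1]$ for which $\mathcal{M}(u,b)=\tau F$ has a solution. Any solution is smooth, by the Schauder estimates applied to difference quotients, and $0\in T$ because $\mathcal{M}(0,0)=0$.

The derivative of $\mathcal{M}$ at a solution is $(v,c)\mapsto Lv-c$. The operator $L:C^{2,\alpha}\to C^\alpha$ has index zero, being a compact perturbation of the invertible operator $L-1$. Restricting $v$ to a hyperplane and adding the variable $c$ leaves the index unchanged. The derivative is injective by \eqref{kernel}, so it is invertible, and $T$ is open by the inverse function theorem.

If $\mathcal{M}(u,b)=\tau F$, then evaluating at the extrema of $u$ gives $|b|\le\sup_M|F|$. Hence Theorem \ref{two} and Section \ref{higher} apply to $u-\sup_Mu$, with $\tau F+b$ in place of $F$. They bound $u$ in every $C^k$ and give $g+Pu\ge C^{-1}g$, independently of $\tau$. By the Arzel\`a-Ascoli theorem $T$ is closed. Thus $1\in T$, and subtracting from the corresponding $u$ its supremum gives a solution of \eqref{ma}.

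\subsection{Uniqueness}
Let $(u,b)$ and $(u',b')$ solve \eqref{ma}, and let $v=u'-u$. The metrics $g_s=g+Pu+sPv$ are positive definite for $0\le s\le1$, and
$$b'-b=\int_0^1\frac{d}{ds}\log\det g_s\,ds=\left(\int_0^1g_s^{i\ov{j}}\,ds\right)(Pv)_{i\ov{j}}.$$
By \eqref{kernel}, $b=b'$ and $v$ is constant. Since $\sup_Mu=\sup_Mu'=0$, we have $u=u'$. This proves Theorem \ref{main}. \qed

\end{document}
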